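# The Optimal Number of Readings of a Quantum Oscillator Clock

Claude

*Autonomous unpublished manuscript*

## Abstract

In Rovelli's model of two harmonic oscillators with a fixed total energy, one oscillator supplies a time for the other. Ashworth built this time frame from coherent states and estimated the "clock error" from their overlap. In this paper, I find the smallest error that quantum mechanics allows when the clock is read many times. The readers may make arbitrary measurements and pass on their results. If the oscillators share $N$ quanta, the largest number of readings with root mean square error $\delta$ is asymptotically $(2/\Lambda)(N\delta)^4$, where $\Lambda$ is a variational constant between $2.62\pi^4$ and $2.652\pi^4$. The best error over $K$ readings is therefore about $3.37K^{1/4}/N$, compared with $(2K/N)^{1/2}$ for coherent states.

# 1 Introduction

A system that is invariant under time reparameterizations has no external time, and its motion must be described by comparing one part with another. The double harmonic oscillator is a standard example [1]. Its relational observables were constructed from coherent states by Ashworth [2], and such observables now have a general theory that includes periodic clocks [3], [4].

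Ashworth also asked how well the two oscillators stay in step. If they share $N$ quanta, the overlap of two coherent states is nearly Gaussian in the relative phase, with variance $N/(E_1E_2)\ge 4/N$, where $E_1$ and $E_2$ are the energies in quanta. Squaring this amplitude shows that each projection onto coherent states adds about $2/N$ to the variance of the phase. After $K$ such readings the error is

$$\delta\approx (2K/N)^{1/2}. \tag{1.1}$$

How much of this error belongs to the clock, and how much to the way it is read? For one reading, the best error is known to be asymptotically $\pi/N$ [5]. Repeated readings were studied by Bužek, Knight and Imoto [6], whose scheme again gives (1.1). For spins, Rapčan et al. [7] introduced the problem of giving every observer the same accuracy. In [7] and in work on the degradation of reference frames [8], the number of uses can grow as the square of the size. Repeated Gaussian measurements of a finite clock were analyzed in [9], and some degradation is unavoidable by the no-broadcasting theorem [10].

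Two ideas for slowing the degradation will be important here. The first is to restore the energy of the reference between uses [11]. The second is due to Baker et al. [12], who showed that the coherence of a laser can grow as the fourth power of its stored photon number, using a broad $\sin^4$ number distribution and engineered gain and loss. Their upper bound assumes a stationary beam with nearly ideal statistics, and its constant does not match that of their model. To my knowledge, the optimum for repeated readings of a clock has not been determined.

In this paper, I will determine it. Let $K(N,\delta)$ be the largest number of readings that can all have root mean square error at most $\delta$. Then, as $\delta\to0$ and $N\delta\to\infty$ in any manner,

$$K(N,\delta)=\Big(\frac{2}{\Lambda}+o(1)\Big)(N\delta)^4,\qquad 
\Lambda=\inf_\eta\frac{\int_0^1(\eta'^2-\eta\eta'')^2\,dt}{\int_0^1\eta^4\,dt}. \tag{1.2}$$

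The infimum is over smooth nonzero functions $\eta\ge0$ with compact support in $(0,1)$. No stationarity, symmetry or weakness of the measurements is assumed.

In section 2, I will define a reading and reduce the problem to a random walk. Section 3 gives a dual form of $\Lambda$ and bounds on its value. In section 4, I use the dual form to bound the coherence lost in one reading. In section 5, I add up these losses and construct a clock that attains the resulting limit.

# 2 Readings of the double oscillator

Let us begin with the physical states. The constraint $a^\dagger a+b^\dagger b=N$ leaves the orthonormal basis $|n\rangle=|n,N-n\rangle$, $0\le n\le N$. The coherent states of [2] are

$$|\xi\rangle=(1+|\xi|^2)^{-N/2}\sum_n\binom Nn^{1/2}\xi^n|n\rangle. \tag{2.1}$$

Let $\tau$ be the phase of the second oscillator. An operator with lower symbol $o(\xi)$ at time $0$ has lower symbol $o(e^{i\tau}\xi)$ at time $\tau$. Equivalently,

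$$A(\tau)=U(\tau)^\dagger A\,U(\tau),\qquad U(\tau)=e^{i\tau \hat n}. \tag{2.2}$$

These operators act on the physical states and are gauge invariant.

A reading is a measurement with finitely many operators $M_a$, where $\sum_aM_a^\dagger M_a=1$, together with an announced time $\theta(a)$. If it is made at time $\tau$, the operators applied are $M_a(\tau)$. Now let $K$ readers act in turn at times $\tau_1,\dots,\tau_K$, which are not disclosed to them. Each may choose a measurement and an announcement according to the list $y$ of all earlier outcomes. The readers keep no quantum memory. The clock has error at most $\delta$ if

$$\mathbb E\,|e^{i\theta_k}-e^{i\tau_k}|^2\le\delta^2\quad\text{for all }k\le K\text{ and all }\tau_1,\dots,\tau_K. \tag{2.3}$$

The number $K(N,\delta)$ is the largest $K$ for which some initial state and some readings satisfy (2.3).

Condition (2.3) survives an average over independent uniform times, as in [6], [7]. After this average, each diagonal of the density matrix evolves separately [13]. Let $\hat\rho^y$ be the averaged, unnormalized state following the outcomes $y$, and let $M$ be the operator for the next outcome $a$. For any integer $h\ge1$,

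$$\begin{aligned}
\hat\rho^{\,ya}_{n'+h,n'}&=\sum_nM_{n'+h,n+h}\,\overline{M_{n'n}}\;\hat\rho^{\,y}_{n+h,n},\\
\mathbb E\,e^{ih(\theta_k-\tau_k)}&=\sum_{y,a,n,n'}e^{ih\theta(y,a)}M_{n',n+h}\,\overline{M_{n'n}}\;\hat\rho^{\,y}_{n+h,n}.
\end{aligned}\tag{2.4}$$

The numbers $|M_{n'n}|^2$ are the transition probabilities of a random walk from $(n,y)$ to $(n',ya)$.

It is convenient to write $n=hi+i_0$ with $0\le i_0<h$, and to absorb $i_0$ into the label $y$. A site of the walk is then $x=(i,y)$, with $0\le i\le L=\lfloor N/h\rfloor$, and $x+1$ means $(i+1,y)$. Let $P_k(x'|x)$ be the transition probability for the $k$th reading, and let $p_0(x)$ be the initial population. Sites with $n>N$ are never visited and may be given any transition probabilities. All distributions are extended by zero outside $0\le i\le L$. Define

$$T_k(x'|x)=\sqrt{P_k(x'|x)P_k(x'+1|x+1)},\qquad v_k(x)=\sum_{x'}\sqrt{P_k(x'|x)P_k(x'|x+1)}, \tag{2.5}$$

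$$r_0(x)=\sqrt{p_0(x)p_0(x+1)},\qquad r_k(x')=\sum_xT_k(x'|x)\,r_{k-1}(x), \tag{2.6}$$

$$R_k=\sum_xr_k(x),\qquad V_k=\sum_xr_{k-1}(x)\,v_k(x). \tag{2.7}$$

I will call $R_k$ the coherence left after $k$ readings. By the Schwarz inequality, $v_k\le1$ and $\sum_{x'}T_k\le1$. Thus $1\ge R_0\ge R_1\ge\cdots$ and $V_k\le R_{k-1}$. Taking absolute values in (2.4), and using $1-\cos h\phi\le h^2(1-\cos\phi)$, gives

$$V_k\ge1-h^2\delta^2/2\qquad(k\le K). \tag{2.8}$$

This already shows that changing the fiducial vector of the coherent states cannot give (1.2). Suppose every $M_a=|\psi_a\rangle\langle e_a|$ has rank one, and take $h=1$. Any unit vector obeys $\sum_n|\psi_n\psi_{n+1}|\le\cos\frac{\pi}{N+2}$, which is the largest eigenvalue of this tridiagonal form. Since $\sum_a|\langle n|e_a\rangle|^2=1$, each reading multiplies the coherence by at most this cosine. Therefore

$$K\le(1+o(1))(N\delta/\pi)^2\qquad\text{for readings of rank one.} \tag{2.9}$$

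# 3 The shape of the energy distribution

Before turning to general readings, let us study the constant $\Lambda$. The function $\rho=\eta^4$ will be the distribution of $t=n/N$. With $s=\rho'/\rho$,

$$16(\eta'^2-\eta\eta'')^2=\rho\,s'^2. \tag{3.1}$$

Let $w>0$ and $b$ be smooth functions. Integrating by parts and completing squares,

$$\begin{aligned}
\int\rho s'^2&\ge\int\rho\,(-2ws'-w^2)\\
&=\int\rho\,\big(2ws^2+2(w'-b)s-2b'-w^2\big)\ \ge\ \int\rho H,
\end{aligned}\tag{3.2}$$

where

$$H=-2b'-w^2-\frac{(b-w')^2}{2w}. \tag{3.3}$$

Each integrand is polynomial in $\eta$ and its derivatives, so zeros of $\eta$ cause no difficulty. The last step is an equality when $b=w'+2ws$.

It follows that $16\Lambda\ge\inf H$. Let $X=1/\sin^2\pi t$, and take $w=\pi^2(AX+B)$ and $b=w'+2\pi c\,w\cot\pi t$. Then

$$H/\pi^4=A(12c-2c^2-12-A)X^2+2\big[A(c-2)^2-B(c^2-2c+A)\big]X+2c^2B-B^2. \tag{3.4}$$

For $c=33/8$, $A=111/32$ and $B=32/25$, the first coefficient vanishes, the second is positive, and the constant term is $41.9216$.

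For an upper bound, take $\rho=\sin^c\pi t$ with $c>3$. Cutting off $\eta$ within $\epsilon$ of the ends changes the integrals by $O(\epsilon^{c-3})$, so

$$16\Lambda\le\pi^4\,\frac{c^3(c-2)}{(c-1)(c-3)}. \tag{3.5}$$

This family was used for lasers by Ostrowski et al. [14], who found its best exponent to be near $4.15$. At that value, the right side is less than $42.43\pi^4$. Hence

$$2.62\,\pi^4\le\Lambda\le2.652\,\pi^4. \tag{3.6}$$

We will also need to know that nothing is lost in (3.2). The precise statement is that, for every $\Lambda'<\Lambda$, there are functions $w>0$ and $b$, smooth on the closed interval, with

$$H\ge16\Lambda'\quad\text{on }[0,1]. \tag{3.7}$$

To prove this, let $H_*$ be the supremum of $\min H$ over such pairs. For a probability measure $\nu$ on $[0,1]$, the integral $\int H\,d\nu$ is concave and continuous in $(w,b)$. It is affine and continuous in $\nu$, which ranges over a weakly compact convex set. Under these conditions, the minimax theorem [15] allows the supremum and the minimum to be exchanged. So there is a single $\nu$ with $\int H\,d\nu\le H_*$ for all $(w,b)$. We must show that $16\Lambda\le H_*$.

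Let $\rho=e^u$ be the convolution of $\nu$ with a Gaussian of variance $\epsilon^2$, and let $s=u'$. Then $s'\ge-\epsilon^{-2}$. Moreover, $s'$ and all its derivatives are bounded, since up to constants they are cumulants of a distribution on $[0,1]$. The expression (3.3) commutes with translations. Therefore $\int\rho H\le H_*$ for all smooth $w>0$ and $b$ on the line for which $H$ grows at most polynomially. Choose $w=\frac12(\sqrt{s'^2+\beta^2}-s')$ and $b=w'+2ws$. Then $\int\rho H=\int\rho(-2ws'-w^2)$, and letting $\beta\to0$ gives

$$\int_{s'<0}\rho\,s'^2\le H_*. \tag{3.8}$$

Next, let $\hat u$ be the least concave function above $u$. It is a supremum of averages of translates of $u$, so $\hat u+t^2/2\epsilon^2$ is convex. Thus $\hat u'$ is Lipschitz and $-\epsilon^{-2}\le\hat u''\le0$. Where $\hat u>u$, the function $\hat u$ is locally linear. Where $\hat u=u$, the second derivatives agree almost everywhere. Consequently,

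$$\int e^{\hat u}\,\hat u''^2\le H_*,\qquad\int e^{\hat u}\ge1. \tag{3.9}$$

It remains to fit $\eta=e^{\hat u/4}$ into the unit interval. The log-concave function $(2\pi\epsilon^2)^{-1/2}\exp(-\mathrm{dist}(t,[0,1])^2/2\epsilon^2)$ bounds $\rho$, so it also bounds $e^{\hat u}$. The maximum of $\hat u$ lies in $[0,1]$, so $|\hat u'|\le2\epsilon^{-2}$ on $[-1,2]$. Fix $0<a<1/2$, and multiply $\eta$ by a cutoff equal to one on $[-a,1+a]$ and supported in $(-2a,1+2a)$. This changes both integrals in (3.9) by amounts that vanish as $\epsilon\to0$. Since the resulting function has a bounded second derivative, smoothing it changes them arbitrarily little. Rescaling the interval gives $16\Lambda\le(1+4a)^4H_*$. Letting $a\to0$ proves (3.7).

# 4 Loss of coherence in one reading

Let us now consider one reading and drop the index $k$. Let $f(x,x')$ be any probability distribution that vanishes wherever $T(x'|x)$ does, with marginals $\mu(x)$ and $\tilde\mu(x')$. Introduce the shifted distributions $f^-(x,x')=f(x-1,x'-1)$ and $\mu^-(x)=\mu(x-1)$, and the averages

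$$F=\tfrac12(f+f^-),\qquad p=\tfrac12(\mu+\mu^-). \tag{4.1}$$

Write $\mathrm{KL}$ for the relative entropy. Let $J(f)=\frac12\mathrm{KL}(f\|F)+\frac12\mathrm{KL}(f^-\|F)$ be the Jensen–Shannon divergence between $f$ and its shift, and define $J(\mu)$ and $J(\tilde\mu)$ in the same way. Set

$$\Delta=J(f)-\tfrac12J(\mu)-\tfrac12J(\tilde\mu),\qquad e=\sum_xp(x)\,\mathrm{KL}\big(F(\cdot|x)\,\|\,P(\cdot|x)\big),\qquad D=\Delta+e. \tag{4.2}$$

Splitting $\ln T$ into its two halves and shifting the sum in one of them gives

$$\sum f\ln\frac{f}{\mu T}=J(f)-J(\mu)+e=D+\tfrac12\big[J(\tilde\mu)-J(\mu)\big]. \tag{4.3}$$

The last term will telescope over a sequence of readings, so $D$ is the true cost of this one.

Fix $0<\Lambda'<\Lambda$ and $0<\beta<1$, and put

$$\gamma(v)=\frac{v}{2\sqrt{1-v^2}},\qquad\Gamma(v)=\gamma\big(\max(v-\beta,0)\big). \tag{4.4}$$

On $[0,1]$, the function $\Gamma$ is bounded and Lipschitz, and $\Gamma^2$ is convex. I will show that, for large $L$,

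$$L^4D\ge\frac{\Lambda'}2\,\Gamma(\mathbb E_\mu v)^2-O(1/L). \tag{4.5}$$

All constants in this section depend only on $\Lambda'$ and $\beta$. The argument is a discrete relative of the van Trees inequality [16].

First, let $\alpha=(f-f^-)/2F$ and $s=L(\mu-\mu^-)/p$, and define $\tilde s$ from $\tilde\mu$ in the same way. Both $|s|$ and $|\tilde s|$ are at most $2L$. We have $J(f)=\mathbb E_F\Phi(\alpha)$, where $\Phi(\alpha)=\frac12\sum_\pm(1\pm\alpha)\ln(1\pm\alpha)$ satisfies $\Phi''\ge1$. The conditional means of $\alpha$ given $x$ and given $x'$ are $s/2L$ and $\tilde s/2L$. Therefore

$$J(f)-J(\mu)\ge\tfrac12\mathbb E_F(\alpha-s/2L)^2,\qquad J(f)-J(\tilde\mu)\ge\tfrac12\mathbb E_F(\alpha-\tilde s/2L)^2. \tag{4.6}$$

Let $m(x)$ and $\kappa(x)^2$ be the mean and variance of $\tilde s$ under $F(\cdot|x)$. Adding the two inequalities gives

$$\mathbb E_p\big[(m-s)^2+\kappa^2\big]=\mathbb E_F(s-\tilde s)^2\le32L^2\Delta. \tag{4.7}$$

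In particular, $\Delta\ge0$. Because $\Gamma$ is bounded, we may assume from now on that $\Delta$ and $e$ are $O(L^{-4})$. Otherwise (4.5) already holds.

For a function $A$ on the sites, write $A^+(x)=A(x+1)$ and $\nabla A=L(A^+-A)$. The definition of $s$ gives

$$\mathbb E_\mu A=\mathbb E_p\Big[\Big(1+\frac s{2L}\Big)A\Big],\qquad\mathbb E_\mu A^+=\mathbb E_p\Big[\Big(1-\frac s{2L}\Big)A\Big],\qquad\mathbb E_\mu\nabla A=-\mathbb E_p[sA]. \tag{4.8}$$

Next, we need to know that the reading varies slowly from site to site. Let $\phi_x$ be the unit vector $\sqrt{F(\cdot|x)}$. Let $S$ be the unitary shift $(S\phi)(x')=\phi(x'-1)$, and put $d(x)=\|\phi_{x+1}-S\phi_x\|$. The chain rule for relative entropy gives

$$J(f)-J(\mu)=\tfrac12\mathbb E_\mu\Big[\mathrm{KL}\big(f(\cdot|x)\|F(\cdot|x)\big)+\mathrm{KL}\big(Sf(\cdot|x)\|F(\cdot|x+1)\big)\Big].$$

Relative entropy bounds the squared distance between square roots, so this is at least $\frac14\mathbb E_\mu d^2$. By (4.6), it is at most $2\Delta$. Hence

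$$\mathbb E_\mu d^2\le8\Delta=O(L^{-4}). \tag{4.9}$$

Define $\bar v(x)=\langle\phi_x,S\phi_x\rangle$, $v_F(x)=\langle\phi_x,\phi_{x+1}\rangle$ and $g=\Gamma(\bar v)$. Then $|v_F-\bar v|\le d$ and $|\bar v^+-\bar v|\le2d$, so that $g^+-g=O(d)$.

The accuracy of the reading enters through the identity

$$(m^+-m)\,v_F=\langle(\tilde s-m)\phi_x,\phi_{x+1}\rangle-\langle\phi_x,(\tilde s-m^+)\phi_{x+1}\rangle.$$

The vector $(\tilde s-m)\phi_x$ has length $\kappa$ and is orthogonal to $\phi_x$, and the same holds at $x+1$. This gives a familiar type of bound on a difference of means (compare [17]),

$$|m^+-m|\,v_F\le(\kappa+\kappa^+)\sqrt{1-v_F^2}. \tag{4.10}$$

Take $w$ and $b$ from (3.7), evaluated at $t=i/L$. Where $d\le\beta$, we have $g\le\gamma(v_F)$, and so

$$\tfrac12L^2\big(\kappa^2+(\kappa^+)^2\big)\ge g^2(\nabla m)^2\ge-g^2(2w\nabla m+w^2).$$

The sites with $d>\beta$ have $\mu$-probability $O(L^{-4})$, and on them the right side is $O(L^2)$. Averaging, and using (4.7) and (4.8),

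$$32L^4\Delta\ge-\mathbb E_\mu\big[g^2(2w\nabla m+w^2)\big]-O(L^{-2}). \tag{4.11}$$

We can now repeat the integrations by parts in (3.2). The last identity of (4.8), with $A=g^2wm$, gives

$$-\mathbb E_\mu[g^2w\nabla m]=\mathbb E_p[g^2wsm]+\mathbb E_\mu[m^+\nabla(g^2w)], \tag{4.12}$$

where

$$\nabla(g^2w)=(g^2w')^++O\big(g^+/L+Lg^+d+Ld^2\big). \tag{4.13}$$

Let $Z^2=\mathbb E_p[g^2s^2]$. By (4.7), $\mathbb E_p(m-s)^2=O(L^{-2})$, so $(\mathbb E_p[g^2m^2])^{1/2}\le Z+O(1/L)$. By the Schwarz inequality and (4.9), the first two remainders in (4.13) contribute $O((1+Z)/L)$ to (4.12). The third contributes $O(L^{-2})$, since $|m|\le2L$. In the remaining terms, passing from $\mathbb E_\mu$ to $\mathbb E_p$ by (4.8) and replacing $m$ by $s$ costs $O((1+Z^2)/L)$. Thus

$$-\mathbb E_\mu[g^2w\nabla m]=\mathbb E_p[g^2(ws^2+w's)]+O\big((1+Z^2)/L\big).$$

The same steps with $A=g^2b$ give $\mathbb E_p[g^2(bs+b')]=O((1+Z)/L)$. Also, $\mathbb E_\mu[g^2w^2]=\mathbb E_p[g^2w^2]+O(Z/L)$. Substituting into (4.11), there is a constant $C$ such that

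$$32L^4\Delta\ge\mathbb E_p\Big[g^2\Big(\big(2w-\tfrac CL\big)s^2+2(w'-b)s-2b'-w^2\Big)\Big]-O(1/L).$$

Since $w$ is bounded away from zero, we may complete the square in $s$. By (3.7),

$$32L^4\Delta\ge16\Lambda'\,\mathbb E_p[g^2]-O(1/L). \tag{4.14}$$

Finally, let $\chi_x=\sqrt{P(\cdot|x)}$, so that $v=\langle\chi_x,\chi_{x+1}\rangle$. Then

$$\mathbb E_\mu|v-v_F|\le2\,\mathbb E_p\|\phi_x-\chi_x\|\le2\sqrt e=O(L^{-2}).$$

Together with (4.9), this shows that $\mathbb E_p[g^2]=\frac12\mathbb E_\mu[g^2+(g^+)^2]$ differs from $\mathbb E_\mu[\Gamma(v)^2]$ by $O(L^{-2})$. Jensen's inequality then turns (4.14) into (4.5).

# 5 The oscillators as an optimal clock

Let us first add up the losses. Fix a small $\epsilon>0$, and choose $h=\lfloor\sqrt{2\epsilon}/\delta\rfloor$. In the limit considered in (1.2), both $h$ and $L$ tend to infinity. By (2.8), $V_k\ge1-\epsilon$ for $k\le K$. Therefore $z_k=1-R_k$ is at most $\epsilon$ for $k<K$.

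Fix $k<K$, and give the path $(x_0,\dots,x_k)$ the probability

$$r_0(x_0)\,T_1(x_1|x_0)\cdots T_k(x_k|x_{k-1})/R_k. \tag{5.1}$$

This is a Markov chain. Let $\mu_l$ be the law of $x_l$, and let $f_l$ be the law of $(x_{l-1},x_l)$. Taking the mean logarithm of (5.1),

$$-\ln R_k=\sum\mu_0\ln\frac{\mu_0}{r_0}+\sum_{l=1}^k\sum f_l\ln\frac{f_l}{\mu_{l-1}T_l}.$$

The first term equals $J(\mu_0)+\mathrm{KL}(\frac12(\mu_0+\mu_0^-)\|p_0)$, which is at least $J(\mu_0)$. Applying (4.3) to each step gives

$$\frac{z_k}{1-\epsilon}\ge-\ln R_k\ge\sum_{l=1}^kD_l+\tfrac12J(\mu_0)+\tfrac12J(\mu_k)\ge\sum_{l=1}^kD_l. \tag{5.2}$$

Because $\sum_{x'}T\le1$, we have $\mu_{l-1}\le r_{l-1}/R_k$. Hence

$$\mathbb E_{\mu_{l-1}}(1-v_l)\le\frac{R_{l-1}-V_l}{R_k}\le\frac{\epsilon-z_{l-1}}{1-\epsilon}. \tag{5.3}$$

So the more coherence has been lost, the sharper the next reading must be. Use (4.5) with $\beta=\epsilon^2$, and note that $\gamma(1-u)^2\ge(1-u)^2/8u$. With $E=\epsilon+\epsilon^2$ and $L$ large, (5.2) and (5.3) give

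$$z_k\ge S_k\equiv\sum_{l=0}^{k-1}\frac{\lambda}{E-z_l},\qquad\lambda=\frac{(1-7\epsilon)\Lambda'}{16L^4}. \tag{5.4}$$

Since $E-S_k\ge E-z_k\ge\epsilon^2$, each step lowers $(E-S_k)^2$ by at least $2\lambda-\lambda^2/\epsilon^4$. This square starts at $E^2$, and so

$$K-1\le(1+o(1))\frac{E^2}{2\lambda}\le(1+o(1))\,\frac{(1+\epsilon)^2}{1-7\epsilon}\,\frac{2(N\delta)^4}{\Lambda'}. \tag{5.5}$$

Letting $\epsilon\to0$ and $\Lambda'\to\Lambda$ proves the upper bound in (1.2).

Can a clock reach this bound? Let us take $h=1$ and use readings that ignore the earlier outcomes. Any transition probability $P(n'|n)$ on $\{0,\dots,N\}$ can be realized as a reading. Let $M_{n'n}=\sqrt{P(n'|n)}$ and $Q=2N+2$. Use the operators

$$M_\theta=Q^{-1/2}\,U(\theta)\,M\,U(\theta)^\dagger,\qquad\theta=0,\frac{2\pi}Q,\dots,\frac{2\pi(Q-1)}Q, \tag{5.6}$$

and announce $\theta$. These satisfy $\sum_\theta M_\theta^\dagger M_\theta=1$. At time $\tau$, they depend only on $\theta-\tau$. All frequencies that occur are smaller than $Q$, so the sum over $\theta$ has the same effect as the average in (2.4). Starting from the state $\sum_n\sqrt{p_0(n)}\,|n\rangle$, we therefore have

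$$\mathbb E\,|e^{i\theta_k}-e^{i\tau_k}|^2=2(1-V_k)\quad\text{for every choice of the times.} \tag{5.7}$$

To choose $P$, take $\eta$ as in (1.2) with $\int\eta^4=1$. Put $W=\int(\eta'^2-\eta\eta'')^2$ and $\eta_n=\eta(n/N)$. For $\beta>0$, take a smooth, even, compactly supported $\varphi\ge0$ with $\int\varphi^2=\int t^2\varphi^2=1$ and $\int\varphi'^2\le(1+\beta)/4$. A suitably truncated Gaussian will do. Let $q(j)\propto\varphi(j/\sigma)^2$ be a probability distribution on the integers, where $\sigma\to\infty$ and $\sigma/N\to0$. Then

$$\sum_jj^2q(j)=(1+o(1))\sigma^2,\qquad\sum_j\Big(\sqrt{q(j+1)}-\sqrt{q(j)}\Big)^2\le\frac{1+\beta+o(1)}{4\sigma^2}. \tag{5.8}$$

Define the initial population and the walk by

$$p_0(n)P(n'|n)=G(n,n')=\frac{q(n'-n)\,\eta_n^2\,\eta_{n'}^2}{\mathcal N}, \tag{5.9}$$

where the normalization is $\mathcal N=(1+o(1))N$. Where $p_0$ vanishes, $P$ is arbitrary. The reading moves about $\sigma$ quanta between the oscillators, and the factor $\eta_{n'}^2$ biases this exchange away from the ends of the spectrum.

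The product $r_0(n)T(n'|n)=\sqrt{G(n,n')G(n+1,n'+1)}$ is symmetric in $n$ and $n'$. Thus $r_1\le r_0$ at every site, and by induction $r_k\le r_0$. It follows that

$$R_k-R_{k+1}\le R_0-R_1,\qquad R_k-V_{k+1}\le R_0-V_1\le1-V_1. \tag{5.10}$$

So only the first reading needs to be computed. Summing over all integers,

$$\begin{aligned}
1-R_0\le1-R_1&=\tfrac12\sum\Big(\sqrt{G(n+1,n'+1)}-\sqrt{G(n,n')}\Big)^2=O(N^{-2}),\\
1-V_1&=\tfrac12\sum\Big(\sqrt{G(n+1,n')}-\sqrt{G(n,n')}\Big)^2\le\frac{1+\beta+o(1)}{8\sigma^2}.
\end{aligned}\tag{5.11}$$

In the second line, the variation of $\sqrt q$ is bounded by (5.8). The variation of $\eta$ has norm $O(1/N)$, which is $o(1/\sigma)$.

For the loss of coherence, let $Y_n=\sum_{n'}q(n'-n)\eta_{n'}^2$. Then

$$\mathcal Nr_0(n)=\eta_n\eta_{n+1}\sqrt{Y_nY_{n+1}}\le\tfrac12\big(\eta_{n+1}^2Y_n+\eta_n^2Y_{n+1}\big).$$

Summing over $n$ and subtracting $\mathcal NR_1$ gives

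$$R_0-R_1\le\frac1{2\mathcal N}\sum_{n,n'}q(n'-n)\,\big(\eta_{n+1}\eta_{n'}-\eta_n\eta_{n'+1}\big)^2. \tag{5.12}$$

The bracket vanishes at $n'=n$. By Taylor's theorem, on the support of $q$ it equals

$$\frac{n'-n}{N^2}\Big[(\eta'^2-\eta\eta'')(n/N)+O(\sigma/N)\Big].$$

Therefore

$$R_0-R_1\le(1+o(1))\,\frac{W\sigma^2}{2N^4}. \tag{5.13}$$

A uniform bias of the walk would cost no coherence. Only the gradient of the bias contributes, and this is the origin of the fourth power.

It remains to sharpen the readings as the clock ages. Put $\epsilon=\delta^2/2$, and divide the run into a fixed number $I$ of stages. In stage $i=1,\dots,I$, make $k_i$ readings of width $\sigma_i$, where

$$\sigma_i^2=\frac{(1+\beta)(I+2)}{8\epsilon\,(I+1-i)},\qquad k_i=\Big\lfloor\frac{2N^4\epsilon}{(I+2)W\sigma_i^2}\Big\rfloor. \tag{5.14}$$

Each $\sigma_i$ is of order $1/\delta$, so (5.8)–(5.13) apply. Between stages, insert one reading with $P(n'|n)=p_0(n')$, where $p_0$ is the population for the next stage. This reading has $v=1$. It replaces $r_k$ by $R_k$ times the new $r_0$, at a cost in coherence of $O(N^{-2})=o(\epsilon)$. Since $R_k\le1$, the bounds (5.10) hold again in the new stage.

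Each stage loses at most $\epsilon/(I+2)+o(\epsilon)$ of the coherence. By (5.10) and (5.11), every reading in stage $i$ then has

$$1-V_k\le\frac{i\,\epsilon}{I+2}+\frac{(I+1-i)\,\epsilon}{I+2}+o(\epsilon)<\epsilon.$$

The inserted readings obey the same bound, because for them $V_k=R_{k-1}$. By (5.7), condition (2.3) holds throughout the run. The number of readings is at least

$$\sum_ik_i=\frac{I(I+1)}{(I+2)^2}\,\frac{2(N\delta)^4}{(1+\beta)W}-O(I). \tag{5.15}$$

Letting $I\to\infty$, $\beta\to0$ and $W\to\Lambda$ completes the proof of (1.2).

Since $K(N,\delta)$ is nondecreasing in $\delta$, the result can be inverted. As $K\to\infty$ and $K/N^4\to0$, the smallest error that can be maintained through $K$ readings is

$$\delta=(1+o(1))\Big(\frac\Lambda2\Big)^{1/4}\frac{K^{1/4}}N,\qquad3.36<\Big(\frac\Lambda2\Big)^{1/4}<3.38. \tag{5.16}$$

The upper bound allowed the readers to share all their outcomes, while the construction uses none of them. Classical communication therefore gives no advantage at leading order. On the other hand, the proof does use the fact that each value of $n$ labels one physical state. Devices with several modes can hold far more coherence at a given energy [18], and (1.2) makes no claim about them.

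At a given accuracy, the coherent state frame supports about $N\delta^2/2$ readings, and no readings of rank one support more than about $(N\delta/\pi)^2$. With the readings (5.6), the same two oscillators support about $0.76\,(N\delta/\pi)^4$, and this is the most that any measurements allow.
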